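\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\RMap}{\mathbf{R}\mathrm{Map}}
\newcommand{\ZZ}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\begin{document}

\title[Completions in the $\Sigma$-Mal'tsev setting of quandles]{Completions in the $\Sigma$-Mal'tsev setting of quandles. Applications to Baer sums and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for quandles and their Mal'tsev core of latin quandles, counterparts of Mal'tsev's embedding theorem and of the group completion theorem for monoids. A quandle whose translations have no non-trivial finite cycle embeds in a latin quandle exactly when all the powers of its operation are cancellative. Over any quandle, the inclusion of the $\Sigma$-special maps among all maps is homotopically fully faithful, so that it preserves cohomology in every degree. The quandle of a non-trivial knot embeds in a latin quandle exactly when the knot is prime.
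\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the position of groups among monoids. The first is Mal'tsev's \cite{Malcev}: the submonoids of groups are characterized by an explicit infinite list of cancellation laws, and no finite list will do. The second is the group completion theorem, in the form given by Dwyer and Kan \cite{DK}: a simplicial monoid which is a group up to homotopy is weakly equivalent to its derived group completion. It explains why a group has the same cohomology in the category of groups as in the category of monoids.

The notion of $\Sigma$-Mal'tsev category places the inclusion of groups in monoids in a wider picture. Bourn \cite{Bourn quandles} showed that the category $Qnd$ of quandles is $\Sigma$-Mal'tsev for the class $\Sigma$ of acupuncturing points, the part of groups being played by the latin quandles. Bourn and Montoli \cite{BM} proved that the $\Sigma$-special maps with a given codomain $Y$ form a Barr-exact Mal'tsev category $\Sigma l/Y$. They obtained in this way forms of the $3\times 3$ lemma, and a common description of the Baer sums of monoids and of quandles. These results take place inside $\Sigma l/Y$. They do not tell which quandles can be brought into this category, nor whether its cohomology, beyond the degree of the Baer sums, is still that of quandles.

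Our purpose is to answer these two questions, by proving for quandles the counterparts of the two classical theorems. The main results are the following.
\begin{enumerate}
\item Call a quandle \emph{aperiodic} when $z\lhd^k u=z$, with $k\geq 1$, forces $z=u$. An aperiodic quandle embeds in a latin quandle if and only if it satisfies
\begin{equation}\tag{$C_k$}
z\lhd^k u=z\lhd^k w\ \Longrightarrow\ u=w
\end{equation}
for every $k\geq 1$ (Theorem \ref{embed}, which includes a version over a base $Y$). The class of all subquandles of latin quandles is not finitely axiomatizable (Theorem \ref{nfa}).
\item For every quandle $Y$, the homotopy category of simplicial objects of $\Sigma l/Y$ is the full subcategory of that of $Qnd/Y$ formed by the objects which are $\Sigma$-special up to homotopy (Theorem \ref{completion}). Hence $\Sigma l/Y$ and $Qnd/Y$ have the same Quillen cohomology in every degree (Corollary \ref{cohom}).
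\item The quandle of a non-trivial knot embeds in a latin quandle if and only if the knot is prime (Theorem \ref{knots}). In particular latin quandles detect the unknot, which finite latin quandles do not \cite{BS}.
\end{enumerate}
The second result has no restrictive hypothesis. The first one does: for quandles which are not aperiodic we only obtain a necessary condition (Proposition \ref{nec}), and we leave their embedding problem open.

A difficulty appears here which has no analogue for monoids. To complete a quandle, one must adjoin solutions $c$ to equations $x\lhd c=b$. Each of them acts on the whole quandle, creating new equations, and these must not acquire two solutions. This is why plain cancellation $(C_1)$ does not propagate. We shall see that the whole family $(C_k)$ does.

The embedding problem was previously solved in the medial case: cancellative medial quandles embed in affine ones, see \cite{JPZ} and the references given there. Fixed point free commutators were used to recognize finite latin quandles in \cite{HSV}, and Proposition \ref{nec} relies on the same idea. Our method of adjoining one solution at a time by an HNN extension, while preserving a malnormality condition, is inspired by the construction of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}. The Quillen cohomology of quandles was studied by Szymik \cite{Szymik}. The third result strengthens Ryder's theorem \cite{Ryder}, according to which the quandle of a non-trivial knot embeds in the knot group exactly when the knot is prime. It depends on a theorem of Agol \cite{Agol}.

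Section \ref{s2} fixes the notation and gives the necessary condition. In Section \ref{s3} we adjoin one solution, and study the result by means of a tree. The embedding theorem follows in Section \ref{s4}, and the completion theorem in Section \ref{s5}. Section \ref{s6} deals with knots.

\section{$\Sigma$-special maps of quandles}\label{s2}

\subsection{The category $\Sigma l/Y$}

A \emph{quandle} is a set $X$ with an idempotent operation $\lhd$ such that every translation $z\mapsto z\lhd u$ is an automorphism. We write $z\lhd^k u$ for the image of $z$ under the $k$-th power of this translation. The quandle is \emph{latin} when every equation $x\lhd c=b$ has exactly one solution $c$.

A point $(f,s)$ is \emph{acupuncturing} when $a\mapsto s(y)\lhd a$ is a permutation of $f^{-1}(y)$ for every $y$. A morphism is \emph{$\Sigma$-special} when the first projection of its kernel pair, split by the diagonal, is acupuncturing \cite{Bourn quandles, BM}. This says exactly that \emph{all its fibres are latin quandles}, possibly empty.

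The slice category $Qnd/Y$ is a variety of algebras with one sort for each element of $Y$. So is its full subcategory $\Sigma l/Y$ of $\Sigma$-special maps: it suffices to add, on each fibre, the operation giving the solution of $x\lhd c=b$. Accordingly the inclusion has a left adjoint $X\mapsto\widehat X$, which we call the \emph{$\Sigma$-completion}.

Given a morphism $f\colon X\to Y$, we write $u\sim w$ when $f(u)=f(w)$.

\begin{defi}
The morphism $f$ is \emph{power cancellative} when $(C_k)$ holds for all $k\geq1$ and all $u\sim w\sim z$.
\end{defi}

In that case $(C_k)$ holds in the fibres for negative $k$ as well. Indeed, if $z_1=z\lhd^k u=z\lhd^k w$, then $z_1\sim z$ and $z_1\lhd^{-k}u=z_1\lhd^{-k}w$.

\subsection{Augmentations}

The following is a relative form of Joyce's augmented quandles \cite{Joyce}.

\begin{defi}
An \emph{augmentation} of $f\colon X\to Y$ is a group $G$ acting by automorphisms on $X$ and on $Y$, together with a map $X\to G$, $u\mapsto\bar u$, such that
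\[ f(gz)=gf(z),\quad \overline{gu}=g\bar ug^{-1},\quad \bar uz=z\lhd u,\quad \bar uy=y\lhd f(u) \]
for all $g\in G$, $u,z\in X$ and $y\in Y$.
\end{defi}

The associated group $\As(X)=\langle\, \bar u,\ u\in X\mid \overline{z\lhd u}=\bar u\bar z\bar u^{-1}\rangle$ is always an augmentation. Conversely, let $G$ act on $Y$ by automorphisms, and let $X$ be a $G$-set with equivariant maps to $G$ and to $Y$, such that $\bar uu=u$ and $\bar uy=y\lhd f(u)$. Then $z\lhd u=\bar uz$ makes $X$ a quandle over $Y$, augmented by $G$.

\begin{prop}\label{nec}
Let $f\colon X\to Y$ be $\Sigma$-special, and suppose that $z\lhd^ku=z\lhd^kw$ with $u\sim w\sim z$. Then $p\lhd^ku=p\lhd^kw$ for every $p\in X$.
\end{prop}

\begin{proof}
We compute in $\As(X)$. Choose $c\sim u$ with $u\lhd c=w$, and set $c'=\bar u^kc$, so that $c'\sim c$. Then
\[ \bar w^k\bar u^{-k}=\bar c\,\bar u^k\,\bar c^{-1}\bar u^{-k}=\bar c\,\overline{c'}^{\,-1}. \]
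This element fixes $z'=\bar u^kz$. Hence $z'\lhd^{-1}c'=z'\lhd^{-1}c$. Since the fibre is latin, we get $c=c'$, whence $\bar w^k=\bar u^k$.
\end{proof}

\begin{defi}
An augmentation $G$ of $f\colon X\to Y$ is \emph{tame} when $X$ is aperiodic, $f$ is power cancellative, and one of the following holds:
\begin{itemize}
\item[$(\alpha)$] $Y$ is a singleton;
\item[$(\beta)$] only the identity of $G$ fixes two distinct elements of $X$.
\end{itemize}
\end{defi}

\section{Adjoining a solution}\label{s3}

In this section $G$ is a tame augmentation of $f\colon X\to Y$. We fix $x\sim b$ in $X$ such that \emph{no $a\sim x$ satisfies $x\lhd a=b$}. In particular $x\neq b$. We refer to \cite{Serre} for HNN extensions and for isometries of trees.

\subsection{The construction}

Let $H$ be the subgroup of $G$ fixing both $x$ and $b$. It commutes with $\bar x$ and $\bar b$. By aperiodicity, it contains no power of $\bar x$ or $\bar b$ with non-zero exponent. So we have subgroups $A=\langle\bar x\rangle\times H$ and $B=\langle\bar b\rangle\times H$, both isomorphic to $\ZZ\times H$, and an HNN extension
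\[ G'=\langle\, G,t\mid t\bar xt^{-1}=\bar b,\ \ tht^{-1}=h\ \ (h\in H)\,\rangle. \]
It contains $G$, and $G\cap t^{-1}Gt=A$. Let $\chi\colon G'\to\ZZ$ be the homomorphism with $\chi(G)=0$ and $\chi(t)=1$. We let $t$ act on $Y$ as $\bar x$ does. This respects the relations, because $\bar x$ and $\bar b$ have the same action on $Y$.

Let $\Phi$ be the $G'$-graph with vertex set $G'\times_GX$ and edge set $G'/B$, the edge $gB$ joining $[gt,x]$ to $[g,b]$. This is well defined, since $A$ fixes $x$ and $B$ fixes $b$. We set
\[ O=\pi_0(\Phi),\qquad N=G'/(\langle t\rangle\times H),\qquad X'=O\sqcup N. \]
The elements of $O$ will be called \emph{old points}, and those of $N$ \emph{new points}. Let $c\in N$ be the trivial coset. Define maps from $X'$ to $G'$ and to $Y$ by
\[ \overline{[g,z]}=g\bar zg^{-1},\quad \overline{gc}=gtg^{-1},\quad f[g,z]=gf(z),\quad f(gc)=gf(x). \]
They are well defined on $O$ because $t\bar xt^{-1}=\bar b$ and $tf(x)=f(b)$. They are well defined on $N$ because $\langle t\rangle\times H$ commutes with $t$ and fixes $f(x)$. Thus $X'$ is a quandle over $Y$, augmented by $G'$. Writing $z$ for the class of $[1,z]$, we have
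\[ c\sim x\qquad\text{and}\qquad x\lhd c=tx=b. \]

\subsection{The tree}

Let $\Theta$ be the bipartite $G'$-graph on the sets $V=G'/G$ and $O$, having for each vertex $[g,z]$ of $\Phi$ an edge from $gG$ to the component of $[g,z]$. Let $v_0\in V$ be the trivial coset. The \emph{height} of $gv_0$ is $\chi(g)$.

\begin{lma}\label{tree}
The graph $\Phi$ is a forest and $\Theta$ is a tree. The map $X\to O$ is injective, and its image is the set of neighbours of $v_0$.
\end{lma}

\begin{proof}
The Bass--Serre tree $T$ of $G'$ has vertex set $V$, and edges $gB$ joining $gtG$ to $gG$. The projection $\Phi\to T$ is bijective on edges, so it sends reduced paths to reduced paths. Hence each component of $\Phi$ is a tree which embeds in $T$. In particular, distinct vertices $[1,z]$ lie in distinct components.

Now add $V$ to $\Phi$, and join each $[g,z]$ to $gG$. Collapsing the stars centred at the elements of $V$ turns the resulting graph into $T$. Collapsing the components of $\Phi$ turns it into $\Theta$. Both operations are homotopy equivalences.
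\end{proof}

The element $t$ translates by $2$ the line
\[ \ell_c\colon\qquad \dots,\ t^{-1}v_0,\ x,\ v_0,\ b,\ tv_0,\ tb,\ \dots \]
of $\Theta$, and $H$ fixes this line pointwise. So each new point $u=gc$ has an \emph{axis} $\ell_u=g\ell_c$, which we orient by increasing heights. All the old points of $\ell_u$ lie in the fibre of $u$. An element $g'$ of the stabilizer of $u$ has the form $\bar u^{\chi(g')}h$, where $h$ fixes $\ell_u$ pointwise.

\begin{lma}\label{dyn}
\begin{enumerate}
\item If $u$ is old and $k\neq0$, the vertices of $\Theta$ fixed by $\bar u^k$ are $u$ and its neighbours.
\item Let $u\neq u'$ be new points whose axes contain a common segment of length $m\geq2$, with the same orientation. Then $m=2$, and some element of $G'$ sends $(u,u')$ to $(c,\bar x^jc)$ with $j\neq0$.
\item Let $g,g'$ be two hyperbolic isometries of a tree, with the same translation length $m$, which agree at some vertex. Then their axes contain a common segment of length $m$, with the same orientation.
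\end{enumerate}
\end{lma}

\begin{proof}
(1) The fixed vertices form a subtree containing $u$. Let $v$ be a neighbour of $u$. Up to translation $v=v_0$ and $u\in X$. Then $\bar u^k$ fixes $v_0$ and, $X$ being aperiodic, moves all the other neighbours of $v_0$.

(2) A positive segment $(p,v,q)$ of $\ell_u$, with $v\in V$, is the image of $(x,v_0,b)$ by some $g$ with $gc=u$. The stabilizer of $(x,v_0,b)$ is $H$, which fixes $c$. So such a segment determines $u$, and the common segment contains none of this form. It is therefore of the form $(v,p,v')$, with $v,v'\in V$.

This segment is the image of $(t^{-1}v_0,x,v_0)$ by elements $g$ and $g'$ such that $gc=u$ and $g'c=u'$. Then $g^{-1}g'$ lies in $t^{-1}Gt\cap G=A$, so $g^{-1}u'=\bar x^jc$. We have $j\ne0$ since $u\neq u'$.

(3) The central segment of length $m$ of the path from $\xi$ to $g\xi$ lies on the axis of $g$ and is positively oriented. The same holds for $g'$.
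\end{proof}

\subsection{Tameness is preserved}

\begin{prop}\label{key}
The augmentation $G'$ of $X'\to Y$ is tame. It satisfies $(\beta)$ when $G$ does.
\end{prop}

\begin{proof}
\emph{Aperiodicity.} Suppose that $\bar u^kz=z$ with $k\neq0$. First let $u$ be old. If $z$ is old, then $z=u$ by Lemma \ref{dyn}(1). If $z$ were new, then $\bar u^k$ would fix $\ell_z$ pointwise, because $\chi(\bar u)=0$; this contradicts the same lemma.

Now let $u$ be new. Then $\bar u^k$ fixes no vertex, and $\ell_u$ is its only invariant line. So $z$ is new and $\ell_z=\ell_u$. Lemma \ref{dyn}(2) gives $z=u$.

\smallskip
\emph{Condition $(\beta)$.} Suppose that $G$ satisfies it, so that $H=1$. An element fixing two old points fixes the path between them, hence a vertex of $V$ and two of its neighbours. So it is trivial. An element fixing a new point $u$ is a power of $\bar u$, and by aperiodicity it fixes another point only if it is trivial.

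\smallskip
Before proving power cancellation, we establish:
\begin{itemize}
\item[$(*)$] \emph{If $u\sim w$ are distinct elements of $X$ and $j\neq0$, then $\gamma=\bar w^{-j}\bar u^j$ fixes no old point $z\sim u$.}
\end{itemize}
Otherwise $\gamma$ fixes $v_0$ and $z$, and so it fixes the neighbour $p\in X$ of $v_0$ in the direction of $z$. Since $X\to Y$ is power cancellative, $p\not\sim u$. So $(\alpha)$ fails and $p\neq z$. By $(\beta)$ for $G'$ we get $\gamma=1$. Then $\bar u^jw=w$, against aperiodicity.

\smallskip
\emph{Power cancellation.} Suppose that $u\sim w\sim z$ in $X'$, that $u\neq w$, and that
\[ \bar u^kz=\bar w^kz=z'\qquad (k\geq1). \]
By aperiodicity $z'\neq z$. The element $g=\bar w^{-k}\bar u^k$ fixes $z$. If $z$ is new, and $u,w$ are both old or both new, then $\chi(g)=0$. In this case $g$ fixes $\ell_z$ pointwise, and we may replace $z$ by an old point of $\ell_z$. Up to exchanging $u$ and $w$, four cases remain.

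\smallskip
\emph{Case 1: $u$, $w$ and $z$ are old.} The midpoint of the path from $z$ to $\bar u^kz$ is the vertex fixed by $\bar u^k$ which is closest to $z$. By Lemma \ref{dyn}(1) it is a neighbour $v$ of $u$. Likewise $v$ is a neighbour of $w$. Up to translation $v=v_0$, and this contradicts $(*)$.

\smallskip
\emph{Case 2: $u$ and $w$ are new, $z$ is old.} The isometries $\bar u^k$ and $\bar w^k$ have translation length $2k$ and agree at $z$. By Lemma \ref{dyn}(2) and (3), $k=1$, and we may assume that $u=c$ and $w=\bar x^jc$ with $j\neq0$. Then the old point $z'\sim x$ is fixed by
\[ \bar u\bar w^{-1}=t\bar x^jt^{-1}\bar x^{-j}=\bar b^j\bar x^{-j}, \]
which contradicts $(*)$.

\smallskip
\emph{Case 3: $u$ is new, $w$ and $z$ are old.} As in Case 1, the midpoint $v$ of the path from $z$ to $z'$ is a neighbour of $w$, and $\bar w^k$ maps $[z,v]$ onto $[z',v]$. On the other hand, the central segment of length $2k$ of this path is a positive segment of $\ell_u$. So, for $i\leq k$, the element $\bar w^k$ sends the $i$-th vertex before $v$ on $\ell_u$ to the $i$-th vertex after $v$.

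For $i=2$ these two vertices have different heights, whereas $\chi(\bar w)=0$. Hence $k=1$, and $\bar wp=q$ for the positive segment $(p,v,q)$ of $\ell_u$. Up to translation this segment is $(x,v_0,b)$ and $u=c$. Then $w\in X$, $w\sim x$ and $x\lhd w=b$. This contradicts the choice of $x$ and $b$.

\smallskip
\emph{Case 4: $u$ and $z$ are new, $w$ is old.} Here $\chi(g)=k$, so $g$ translates $\ell_z$ by $2k$ in the positive direction. Since $\bar u^k=\bar w^kg$, the isometries $\bar u^k$ and $g$ agree at the vertex $g^{-1}w$. Moreover $u\neq z$, because $z'\neq z$. By Lemma \ref{dyn}(2) and (3), $k=1$, and we may assume that $z=c$ and $u=\bar x^jc$ with $j\neq0$. Then $g=th$ with $h\in H$, and
\[ \bar w=\bar ug^{-1}=\bar x^jt\bar x^{-j}h^{-1}t^{-1}=\bar x^j\bar b^{-j}h^{-1}. \]
Consequently $h$ commutes with $\bar w$, that is, $\overline{hw}=\bar w$. So $\bar w$ fixes $hw$, and $hw=w$ by aperiodicity. It follows that $\bar x^j\bar b^{-j}=\bar wh$ fixes the old point $w\sim x$, which contradicts $(*)$.
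\end{proof}

\section{The embedding theorem}\label{s4}

\begin{theo}\label{embed}
Let $f\colon X\to Y$ be a morphism of quandles with $X$ aperiodic. Suppose that $Y$ is a singleton, or that only the identity of $\As(X)$ fixes two distinct elements of $X$. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is power cancellative;
\item $X$ embeds over $Y$ in an aperiodic quandle which is $\Sigma$-special over $Y$;
\item the unit $X\to\widehat X$ of the $\Sigma$-completion is injective.
\end{enumerate}
\end{theo}

\begin{proof}
Condition (2) implies (3) by the universal property of $\widehat X$. Suppose (3), and let $z\lhd^ku=z\lhd^kw$ in a fibre of $f$. Proposition \ref{nec}, applied to $\widehat X$, gives $w\lhd^ku=w$. So $u=w$, and (1) holds.

Suppose (1), so that $\As(X)$ is a tame augmentation. Well-order the pairs $x\sim b$ of $X$, and treat them in turn. If the equation $x\lhd a=b$ has no solution $a\sim x$ in the quandle obtained so far, apply the construction of Section \ref{s3}. At limit stages, take the unions of the quandles and of the groups. Tameness is preserved at successor stages by Proposition \ref{key}. It is preserved at limit stages because a failure would involve only finitely many elements.

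Repeat the whole process countably many times. In the union, which is aperiodic, each equation $x\lhd a=b$ with $x\sim b$ has a solution $a\sim x$. This solution is unique by $(C_1)$.
\end{proof}

Taking $z=w$ in the conditions $(C_k)$ shows that they imply aperiodicity. Whence:

\begin{coro}\label{abs}
A quandle embeds in an aperiodic latin quandle if and only if it satisfies $(C_k)$ for every $k\geq1$.
\end{coro}

As for monoids, infinitely many conditions are needed.

\begin{theo}\label{nfa}
For every $n\geq2$ there is an aperiodic quandle $X_n$ which satisfies $(C_k)$ whenever $n$ does not divide $k$, and which embeds in no latin quandle. The class of subquandles of latin quandles is not definable by a single first-order sentence.
\end{theo}

\begin{proof}
In the free group $F$ on $x,y$, set $e=y^{-n}x^n$. Consider the amalgam
\[ \Gamma=\langle x,y,z\mid ez=ze\rangle=F*_{\langle e\rangle}(\langle e\rangle\times\langle z\rangle), \]
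whose abelianization is free on $x,y,z$. Let $X_n$ be the union of the conjugacy classes of $x$, $y$ and $z$, with $p\lhd u=upu^{-1}$.

For $k\neq0$, the abelianization shows that $x^k$, $y^k$ and $z^k$ are not conjugate into $\langle e\rangle$. So each of them fixes a single vertex of the Bass--Serre tree, and their centralizers are $\langle x\rangle$, $\langle y\rangle$ and $\langle e,z\rangle$ respectively. These do not depend on $k$, so $u^k=w^k$ implies $u=w$ in $X_n$. They inject in the abelianization, with images spanned by $x$, by $y$, and by $\{n(x-y),z\}$.

If $u^k$ commutes with $p\in X_n$, these images show that $u$ and $p$ are conjugate, and injectivity gives $u^k=p^k$. So $X_n$ is aperiodic. Suppose next that $w^{-k}u^k$ commutes with some $p\in X_n$. If $u$ and $w$ are conjugate, this element has image $0$; it is therefore trivial, and $u=w$. Otherwise its image is $k$ times a difference of two basis vectors, which forces $n\mid k$. Finally $z\lhd^nx=z\lhd^ny$, so $X_n$ embeds in no latin quandle by Theorem \ref{embed}.

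A non-principal ultraproduct of the $X_n$ satisfies every $(C_k)$, and so it embeds in a latin quandle. By \L o\'s's theorem, no sentence can define the class.
\end{proof}

\section{The completion theorem and Baer sums}\label{s5}

\subsection{Preliminary observations}

Fix any quandle $Y$. The categories of simplicial objects of $Qnd/Y$ and of $\Sigma l/Y$ carry Quillen's simplicial model structures \cite[II.4]{Quillen}. In both, weak equivalences and fibrations are detected on the underlying simplicial sets $Z_y$, for $y\in Y$. So the completion and the inclusion form a Quillen adjunction. We write $\Map$ and $\RMap$ for the mapping space and the derived mapping space of simplicial quandles over $Y$.

\begin{defi}
A simplicial quandle $Z$ over $Y$ is \emph{homotopically $\Sigma$-special} when, for each $y\in Y$, the map
\[ Z_y\times Z_y\to Z_y\times Z_y,\qquad (x,c)\mapsto(x,x\lhd c), \]
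is a weak equivalence.
\end{defi}

This notion is invariant under weak equivalences. It is the analogue of a grouplike simplicial monoid.

We shall compute colimits of quandles in the category of pairs $(\Gamma,Z)$, where $\Gamma$ is a group and $Z$ is a $\Gamma$-set. The functor $Q\mapsto(\As(Q),Q)$ has a right adjoint, which sends $(\Gamma,Z)$ to
\[ \{(g,z)\mid gz=z\},\qquad (g,z)\lhd(h,w)=(hgh^{-1},hz). \]
So this functor preserves colimits. Explicitly, the associated group $\Gamma$ of a colimit of quandles $Q_i$ is the colimit of the $\As(Q_i)$, and its underlying set is the colimit of the sets $\Gamma\times_{\As(Q_i)}Q_i$.

In particular the free quandle $F(S)$ is $\coprod_{s\in S}\Gamma/\langle s\rangle$, where $\Gamma$ is the free group on $S$. The stabilizer of $u\in F(S)$ is $\langle\bar u\rangle$, and two distinct such subgroups meet trivially. If $\bar w^{-k}\bar u^k$ fixes a point, it is trivial, since its exponent sum is $0$. Hence, for every map $S\to Y$, the group $\Gamma$ is a tame augmentation of $F(S)\to Y$ satisfying $(\beta)$.

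\subsection{Free objects}

\begin{prop}\label{free}
Let $S$ be a set over $Y$, and let $Z$ be homotopically $\Sigma$-special. Then
\[ \RMap(\widehat{F(S)},Z)\to\RMap(F(S),Z) \]
is a weak equivalence.
\end{prop}

\begin{proof}
We may assume that $Z$ is fibrant. Apply the construction in the proof of Theorem \ref{embed} to $F(S)$. It produces a chain of tame augmented quandles $(G_i,X_i)$ satisfying $(\beta)$, whose union $X_\infty$ is $\Sigma$-special. We build in parallel a chain of cofibrations of simplicial quandles $P_i$ over $Y$, starting from $F(S)$, with compatible morphisms
\[ (\As(P_i),P_i)\to(G_i,X_i) \]
whose two components are weak equivalences. At limit stages we take unions.

\smallskip
\emph{The successor step.} Let $(G,X)\subset(G',X')$ be as in Section \ref{s3}, with $H=1$. Let $P$ be the simplicial quandle already constructed, and $\Gamma=\As(P)$. Lift $x$ and $b$ to vertices $\tilde x$ and $\tilde b$ of $P$. Define $P'$ as the pushout of
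\[ P+F(\{\tilde c\})\longleftarrow F(\partial\Delta^1)\longrightarrow F(\Delta^1), \]
where the new generators lie over $f(x)$, and the two vertices of $\Delta^1$ go to $\tilde x\lhd\tilde c$ and $\tilde b$. We map $P'$ to $X'$ by sending $\tilde c$ to $c$, and $\Delta^1$ to $b$.

\smallskip
\emph{The groups.} The simplicial group $\Gamma'=\As(P')$ is the pushout of
\[ \Gamma*\ZZ\longleftarrow\As F(\partial\Delta^1)\longrightarrow\As F(\Delta^1). \]
These three simplicial groups are cofibrant, and the right-hand map is a cofibration, so this is a homotopy pushout. We use Kan's equivalence between simplicial groups and pointed connected spaces \cite[V.6]{GJ}. It shows that $B\Gamma'$ has the homotopy type of $BG\vee S^1$ with a $2$-cell attached along $t\bar xt^{-1}\bar b^{-1}$. This is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical \cite{SW}. Its fundamental group is $G'$. Hence $\Gamma'\to G'$ is a weak equivalence.

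\smallskip
\emph{The sets.} The simplicial set $P'$ is the pushout of
\begin{equation}\label{po}
(\Gamma'\times_\Gamma P)\sqcup\Gamma'/\ZZ\ \longleftarrow\ \Gamma'\times_{\As F(\partial\Delta^1)}F(\partial\Delta^1)\ \longrightarrow\ \Gamma'\times_{\As F(\Delta^1)}F(\Delta^1).
\end{equation}
In degree $n$, the group $\Gamma'_n$ is the free product of $\Gamma_n$, of $\ZZ$, and of the free group on the $n$ simplices of $\Delta^1_n$ which are not in $\partial\Delta^1_n$. The two vertices of $\Delta^1$ go to elements of infinite order, one in a conjugate of $\Gamma_n$ by the generator of $\ZZ$, the other in $\Gamma_n$. By the normal form in a free product, the four groups from which we induce in \eqref{po} all embed in $\Gamma'$. So they act freely on $\Gamma'$, and the induced sets are homotopy orbit spaces.

Moreover $F(\Delta^1)\to F(\Delta^0)$ and $\As F(\Delta^1)\to\ZZ$ are simplicial homotopy equivalences. Therefore \eqref{po} maps by weak equivalences to the diagram of sets
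\[ (G'\times_GX)\sqcup N\ \longleftarrow\ G'/B\sqcup G'/B\ \longrightarrow\ G'/B, \]
whose homotopy pushout is $\Phi\sqcup N$. The right-hand map of \eqref{po} is injective, so $P'$ is the homotopy pushout of \eqref{po}. Since $\Phi$ is a forest (Lemma \ref{tree}), the map $P'\to O\sqcup N=X'$ is a weak equivalence.

\smallskip
\emph{The mapping spaces.} Let $y=f(x)$. The map $\Map(P',Z)\to\Map(P,Z)$ is a pullback of
\[ \{(x_1,c_1,\omega)\in Z_y\times Z_y\times Z_y^{\Delta^1}\mid\omega(0)=x_1\lhd c_1\}\to Z_y\times Z_y,\quad (x_1,c_1,\omega)\mapsto(x_1,\omega(1)). \]
This map is a fibration, because it is induced by a cofibration of simplicial quandles. The inclusion of the constant paths is a weak equivalence, and its composite with the map is $(x_1,c_1)\mapsto(x_1,x_1\lhd c_1)$. So the fibration is trivial.

Passing to the limit, $\Map(P_\infty,Z)\to\Map(F(S),Z)$ is a trivial fibration, and $P_\infty$ is a cofibrant replacement of $X_\infty$. If $Z$ is a constant object of $\Sigma l/Y$, this says that every morphism $F(S)\to Z$ extends uniquely to $X_\infty$. Hence $X_\infty=\widehat{F(S)}$, and the result follows.
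\end{proof}

\subsection{The completion theorem}

\begin{theo}\label{completion}
Let $Y$ be any quandle.
\begin{enumerate}
\item A cofibrant simplicial quandle $P$ over $Y$ is homotopically $\Sigma$-special if and only if $P\to\widehat P$ is a weak equivalence.
\item The inclusion of $\Sigma l/Y$ in $Qnd/Y$ induces a fully faithful functor between the homotopy categories of simplicial objects. Its essential image consists of the homotopically $\Sigma$-special objects.
\end{enumerate}
\end{theo}

\begin{proof}
Let $P$ be cofibrant and $Z$ homotopically $\Sigma$-special. We claim that $\RMap(\widehat P,Z)\to\RMap(P,Z)$ is a weak equivalence. Up to a retract, we may assume that each $P_n$ is free. Every simplicial algebra is the homotopy colimit, over $\Delta^{op}$, of its terms regarded as constant simplicial algebras. So our map is the homotopy limit of the maps
\[ \RMap(\widehat{P_n},Z)\to\RMap(P_n,Z), \]
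and these are weak equivalences by Proposition \ref{free}.

(1) The object $\widehat P$ is homotopically $\Sigma$-special. If $P$ is so too, the claim and the Yoneda lemma show that $P\to\widehat P$ is invertible in the homotopy category. The converse is clear.

(2) Let $W$ be a simplicial object of $\Sigma l/Y$, and $P\to W$ a cofibrant replacement in simplicial quandles. By (1), $P\to\widehat P$ is a weak equivalence, and hence so is the derived counit $\widehat P\to W$. This proves full faithfulness. The description of the image follows from (1).
\end{proof}

Let $M$ be an abelian group object of $\Sigma l/Y$, that is, a Beck module over $Y$ with latin fibres. An example is $Y\times M_0$, where $M_0$ is the Alexander quandle of a $\ZZ[\tau^{\pm1},(1-\tau)^{-1}]$-module. For $X$ in $\Sigma l/Y$, there are Quillen cohomology groups $D^n(X,M)$ computed in $\Sigma l/Y$, and others computed in $Qnd/Y$. In both cases they are the groups of homotopy classes of maps from $X$ to the Eilenberg--Mac Lane object $K(M,n)$ \cite[II.5]{Quillen}. The terms of $K(M,n)$ are finite powers of $M$ over $Y$, so they are $\Sigma$-special. Whence:

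\begin{coro}\label{cohom}
For every $X$ in $\Sigma l/Y$ and every $n\geq0$, the comparison map
\[ D^n_{\Sigma l/Y}(X,M)\to D^n_{Qnd/Y}(X,M) \]
is an isomorphism. In particular $D^n_{Qnd/Y}(\widehat{F(S)},M)=0$ for $n\geq1$.
\end{coro}

For $X=Y$ and $n=1$, the left-hand side is the group of $\Sigma$-special extensions with direction $M$ under the Baer sum of \cite{Bourn quandles, BM}. In that degree the isomorphism is formal. In higher degrees, Duskin's theorem \cite{Duskin} identifies both sides with classes of $K(M,n)$-torsors. So every such torsor of quandles over $Y$ is equivalent to one made of $\Sigma$-special maps, and the latter is unique up to equivalence inside $\Sigma l/Y$.

\section{Knot quandles}\label{s6}

Let $K$ be a non-trivial knot in $S^3$, with exterior $E$ and group $G$. Let $P=\langle\mu,\lambda\rangle$ be the peripheral subgroup, generated by a meridian and the preferred longitude. The quandle of $K$ is $Q(K)=G/P$, augmented by $\overline{gP}=g\mu g^{-1}$ \cite{Joyce}.

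We shall use the following theorem of Agol \cite{Agol}. Consider a proper $\pi_1$-injective map of a pair of pants into an orientable cusped hyperbolic $3$-manifold. Either it is homotopic to an embedding, or the manifold is the Whitehead link complement or a Dehn filling of one of its cusps, and the map is homotopic to the twice punctured disc with a single clasp bounded by a component of that link. The two punctures created by a clasp have the same sign. So, in the second case, two of the three oriented boundary curves have the same class in the boundary torus.

\begin{theo}\label{knots}
The quandle of a non-trivial knot embeds in a latin quandle if and only if the knot is prime.
\end{theo}

\begin{proof}
If $K$ is composite, there are $u\neq w$ in $Q(K)$ with $\bar u=\bar w$ \cite{Ryder}. So $(C_1)$ fails, and there is no embedding.

Let $K$ be prime. The piece $E_0$ of the JSJ decomposition containing $\partial E$ is hyperbolic, a torus knot exterior, or a cable space \cite{Budney}. Let $G_0=\pi_1(E_0)$. In the last two cases $E_0$ is Seifert fibred, with regular fibre $h=\mu^r\lambda$ for some $r\neq0$. The quotient $G_0/\langle h\rangle$ is then a lattice in $PSL_2(\mathbb R)$, whose cusps correspond to the peripheral subgroups of $G_0$, and $\mu$ maps to a generator of a cusp group.

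Two distinct peripheral subgroups of $G_0$ meet trivially in the hyperbolic case, and meet in $\langle h\rangle$ in the Seifert case. So a non-trivial power of $\mu$ or of $\lambda$ lies in no peripheral subgroup of $G_0$ other than $P$. It therefore fixes a single vertex of the JSJ tree, and a single element of $Q(K)$. In particular $Q(K)$ is aperiodic.

By Corollary \ref{abs}, it remains to exclude that $g=\bar w^{-k}\bar u^k$ fixes some $z$, with $u\neq w$ and $k\geq1$. We may assume that $z=P$. The element $g$ is non-trivial by aperiodicity, and it vanishes in $H_1(E)$. So $g=\lambda^m$ with $m\neq0$. The elements $\bar u^k$, $\bar w^k$ and $g$ each fix exactly one vertex of the JSJ tree. A product of two elliptic isometries with disjoint fixed sets is hyperbolic, so these three vertices coincide. Hence $\bar u$ and $\bar w$ are conjugates of $\mu$ in $G_0$, lying in distinct peripheral subgroups.

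In the Seifert case, $\bar u^k$ and $\bar w^k$ map to conjugate parabolic elements of $PSL_2(\mathbb R)$ with distinct fixed points. Up to conjugacy they are
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-s'&1\end{smallmatrix}\right)$
with $ss'>0$. Then $g$ has trace $2+ss'>2$. This is impossible, since $g$ is peripheral.

In the hyperbolic case, conjugate in $PSL_2(\mathbb C)$ so that
$\bar u^k=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\bar w^{-k}=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$
with $s\neq0$. Since $g$ is parabolic, $2+2s=\pm2$, and so $s=-2$. These two matrices generate a free group of rank $2$. We thus obtain a proper $\pi_1$-injective map of a pair of pants into $E_0$, whose oriented boundary curves lie on $\partial E$ and have classes $k\mu$, $-k\mu$ and $-m\lambda$. It is not homotopic to an embedding, because these curves have two different slopes. No two of the three classes are equal, so it is not the clasp either. This contradicts Agol's theorem.
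\end{proof}

The quandle of a connected sum surjects onto that of each summand: colour the other summands with a single colour. Whence:

\begin{coro}
A knot is non-trivial if and only if it has a non-constant colouring by a latin quandle.
\end{coro}

Infinite quandles are indispensable here. Bonatto and Stanovsk\'y \cite{BS} proved that a knot with trivial Alexander polynomial has only constant colourings by finite latin quandles.

\end{document}
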